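# Secrecy Capacity of Reciprocal Full-Duplex Relay Networks to Within a Constant Gap Using Network Null-Space Artificial Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Gaussian network of $K$ full-duplex nodes with $N$ antennas in total and an arbitrary topology. Some nodes send confidential messages to a common destination, and an eavesdropper listens to all of them. We prove that if the legitimate channels are reciprocal and the eavesdropper has one antenna, then secrecy costs at most $4N\log K+48N$ bits per user, for all channel gains. One code protects against every such eavesdropper, however strong her channel is. Each relay places artificial noise in the null space of the entire network, and reciprocity lets the destination cover what this noise leaves exposed. The result extends to multi-antenna eavesdroppers and nonreciprocal networks with two explicit penalty terms, neither of which can be removed. For the full-duplex two-way relay network of Li, Ma and Han, we also determine the secrecy capacity region under an unknown eavesdropper channel to within 10 bits.

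## I. Introduction

A full-duplex (FD) node can jam an eavesdropper while it listens. This makes FD a natural partner for physical-layer security, where artificial noise (AN) [2] and cooperative jamming [3] are standard tools. In [4], the jamming is done by an FD receiver. In [1], Li, Ma and Han studied two FD users who communicate through an FD relay in the presence of a single-antenna eavesdropper. They fixed an amplify-and-forward (AF) scheme with AN, assumed the eavesdropper's channel to be known, and computed stationary points of the resulting sum secrecy rate. Behind such designs lies a more basic question. How much secret information can an FD relay network carry when any scheme is allowed?

For two nodes, much is known. Lai, El Gamal and Poor [5] showed that an FD destination makes secrecy free on modulo-additive channels. For the Gaussian two-way channel, He and Yener obtained inner and outer bounds whose gap depends on the gains [6], and the secure degrees of freedom under an unknown eavesdropper channel [7]. Helpers that cannot listen are less effective. With $M$ of them, the secure degrees of freedom are only $M/(M+1)$ [8].

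For general networks without secrecy, Avestimehr, Diggavi and Tse [9] found the capacity to within a gap that is independent of the gains; see also [10], [11]. We are not aware of a counterpart with secrecy. Perron, Diggavi and Telatar [12], [13] gave bounds for general topologies and let relays insert noise, but their bounds do not give such an approximation. The work [14] obtained a constant gap at high SNR for a class of layered networks. There is also a known obstacle. In directed wired networks, finding the secrecy capacity against a tap on one unknown link is as hard as multiple-unicast network coding [15].

We show that channel reciprocity removes this obstacle. Let $C$ be the minimum log-determinant cut between a source and a destination in a reciprocal FD network. The secrecy capacity $C_s$ against single-antenna eavesdroppers satisfies

$$C-4N\log K-47N\;\le\;C_s\;\le\;C+N. \tag{1}$$

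The lower bound needs no knowledge of the eavesdropper's channel. The upper bound holds even when there is no eavesdropper.

The difficulty is that the eavesdropper may sit next to any relay. Every relay must therefore jam, although its noise reaches other legitimate receivers and a single antenna has no spatial null space. We use quantization followed by random linear maps, as in [9], [11], and show that the whole network then obeys an approximate superposition principle. This gives each relay a null space, consisting of the perturbations that leave the destination's observation essentially unchanged. The remaining part of the relay's signal is limited by its cut to the destination. By reciprocity, the destination can send back just enough noise to cover it. Related uses of randomness from the destination and from intermediate nodes appear in [5], [6] and, for wired networks, in [16].

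The paper makes three contributions.

- We approximate the secrecy capacity region of every reciprocal FD Gaussian network with one destination, any number of sources and a single-antenna eavesdropper.
- We extend the achievable region to nonreciprocal networks and multi-antenna eavesdroppers. Examples show that both penalty terms are necessary.
- We approximate the two-way secrecy capacity region of the network in [1] to within 10 bits when the eavesdropper's channel is unknown. This result does not need reciprocity.

### A. Organization and Notations

Section II gives the model. Section III describes the scheme, and Section IV establishes its constant-gap optimality. Section V treats two-way traffic, Section VI gives examples, and Section VII concludes. The proofs are in the Appendix.

Logarithms are base 2. Entropy, differential entropy and mutual information are written $\mathsf H$, $\mathsf h$ and $\mathsf I$, and TV is total variation distance. We identify $\mathbb Z[i]^m$ with $\mathbb Z^{2m}$. The map $\lfloor\cdot\rceil$ rounds each real coordinate to the nearest integer, with ties rounded up. The norm $\|\cdot\|$ is Euclidean or spectral, $\|\cdot\|_\infty$ is the largest absolute real coordinate, and $[x]^+=\max\{x,0\}$.

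## II. System Model and Problem Formulation

### A. Received Signal Model at the Legitimate Nodes

There is a set $\mathcal V$ of $K\ge2$ trusted nodes, including the destination Bob, denoted by $B$. Node $k$ has $N_k$ transmit and $N_k$ receive antennas; unequal numbers can be padded with zero gains. Let $N=\sum_kN_k$. The stacked received signal is

$$y(t)=Hx(t)+w(t),$$

where $w(t)\sim\mathcal{CN}(0,I)$ is white. Each antenna has average power at most one. The matrix $H$ is known to everybody and has zero diagonal blocks. As in [1], residual self-interference is counted as Gaussian noise.

For $\Omega\subset\mathcal V$, let $H_\Omega$ be the channel from $\Omega$ to $\Omega^c$. Define

$$c(\Omega)=\log\det(I+H_\Omega H_\Omega^H),\qquad C(S,k)=\min_{\Omega\supseteq S,\ k\notin\Omega}c(\Omega).$$

The lack of reciprocity is measured by

$$\eta=\max_{j\ne B}\,[C(j,B)-C(B,j)]^+ .$$

The network is *reciprocal* if $H=H^T$. In that case $c(\Omega)=c(\Omega^c)$, so $\eta=0$.

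Unequal powers and noise levels have a bounded effect. Suppose that propagation is reciprocal and that the products (power × noise variance) of the antennas are within a factor $\beta$ of each other. After normalization, $H^T=DHD^{-1}$ for a diagonal $D$ of condition number at most $\sqrt\beta$. Hence $\eta\le\frac N2\log\beta$.

### B. Received Signal Model at Eve

The eavesdropper, Eve, has any number of antennas and observes

$$z(t)=Gx(t)+w_E(t),\qquad G=[G_1\ \cdots\ G_K],$$

with independent white noise $w_E(t)\sim\mathcal{CN}(0,I)$. The matrix $G$ is fixed and known only to Eve. Define

$$\Delta(G)=\min_{j\in\mathcal V}\ \log\frac{\det(I+GG^H)}{\det(I+G_jG_j^H)} .$$

This is the rate at which Eve could receive if the best single node did nothing but jam.

A single-antenna Eve always has $\Delta(G)\le\log K$. If Eve has $L$ antennas and the block $G_j$ of largest norm has rank $L$ and condition number $\chi$, then $GG^H\preceq K\chi^2G_jG_j^H$. In that case $\Delta(G)\le L\log(K\chi^2)$. Neither bound depends on her path losses.

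### C. Secrecy Capacity Problem

Each node $k\ne B$ has an independent uniform message $W_k$ of rate $R_k$. A pure relay has $R_k=0$. The input of a node may depend on its message, its private randomness and its past observations. There are no shared keys, and Eve knows the code.

A rate tuple is *achievable against a class* $\mathcal G$ if there are codes of length $n\to\infty$ for which Bob's error probability vanishes and

$$\sup_{G\in\mathcal G}\ \mathsf I\big((W_k)_k;\,z(1),\dots,z(n)\big)\to0 .$$

The secrecy capacity region is the closure of the set of achievable tuples.

## III. A Network Null-Space AN Approach

### A. Description of the Relaying Scheme

Fix an odd prime $p>\sqrt{2N}\,\|H\|+1$. Time is divided into frames of length $T$. In each frame, node $k$ uses private *seeds* $s_k(t)\in\mathbb F_p^{2N_k}$ and public matrices $F_k(t)\in\mathbb F_p^{2N_k\times2N_k(t-1)}$, for $t=1,\dots,T$. Every node, including Bob, follows the rule

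$$a_k(t)\equiv F_k(t)\,q_k({<}t)+s_k(t)\pmod p,\qquad x_k(t)=\frac{a_k(t)+d_k(t)}p,\qquad q_k(t)=\lfloor y_k(t)\rceil. \tag{2}$$

Here $q_k({<}t)$ stacks the earlier quantized observations in the frame. The vector $a_k(t)$ has integer coordinates in $(-p/2,p/2)$, and $d_k(t)\sim\mathcal{CN}(0,I)$ is a fresh private dither. The power per antenna is at most $1/2+1/p^2<1$. The quantized observations satisfy

$$q(t)=\lfloor Ha(t)/p+e(t)\rceil,\qquad e(t)=w(t)+Hd(t)/p. \tag{3}$$

We call $\tau=(a(t),q(t))_{t\le T}\in\mathbb Z^{4NT}$ a *run*. It is determined by $(F,s,e)$. The *solo run* $\tau^k=(a^k,q^k)$ of node $k$ is obtained by keeping $F$ and $s_k$ and setting $e$ and all other seeds to zero. For $k\ne B$, the *footprint* of node $k$ is

$$u_k=\big(q_B^k(1),\dots,q_B^k(T)\big).$$

It is a function of $(F,s_k)$, so node $k$ can compute it before the frame starts. We write $u=(u_k)_{k\neq B}$.

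Footprints serve as the symbols of an outer code. To send a footprint, node $k$ draws its seed uniformly among all seeds with that footprint. This random choice is its null-space AN. Pure relays use publicly fixed footprints, while Bob draws his seeds without restriction.

### B. Approximate Superposition

From here on, entropies are computed with $F$ and $s$ uniform and independent.

**Lemma 1.** *The defect $\delta=\tau-\sum_{k\in\mathcal V}\tau^k$ satisfies*

$$\mathsf H(\delta\mid F)\le T(2N\log K+12N).$$

The proof is in Appendix A. The defect may have large entries, since a rounding error is scrambled by all later maps. However, it is determined by one small carry per coordinate. Thus Bob observes the sum of the footprints and his own contribution, up to a disturbance whose entropy bound does not depend on $H$.

## IV. Constant-Gap Optimality

### A. Information at Bob and at Eve

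**Proposition 1.** *Let $S\subseteq\mathcal V\setminus\{B\}$ be nonempty, and let $S'=\mathcal V\setminus(S\cup\{B\})$. For all large $T$,*

$$\tfrac1T\,\mathsf I(u_S;q_B,s_B\mid u_{S'},F)\ge C(S,B)-2N\log K-17.5N .$$

The proof, in Appendix C, combines Lemma 1 with a distinguishability argument of the kind used in [9]. The next estimate is the central step.

**Proposition 2.** *There is a $T_0$, independent of $G$, such that for all $T\ge T_0$ and every $G$,*

$$\tfrac1T\,\mathsf I(u;z\mid F)\le\Delta(G)+\eta+2N\log K+27.5N .$$

To see the idea, let $j$ attain the minimum in $\Delta(G)$. Fixing $u_j$ removes at most about $C(j,B)$ bits per channel use from the randomness of node $j$. Bob's seeds reach node $j$ at a rate of about $C(B,j)$, and (2) inserts them into its transmission. When $\eta=0$ the loss is repaired, and Eve sees node $j$ as a full-power jammer. The scheme does not depend on $j$. Appendix D gives the details.

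### B. The Secrecy Capacity Region

**Theorem 1.** *Let $H$ be arbitrary and let $\Delta\ge0$. Suppose that the numbers $\rho_k\ge0$ satisfy $\sum_{k\in S}\rho_k\le C(S,B)$ for all nonempty $S\subseteq\mathcal V\setminus\{B\}$. Then the rates*

$$R_k=\big[\rho_k-\Delta-\eta-4N\log K-46N\big]^+$$

*are achievable against the class $\{G:\Delta(G)\le\Delta\}$. Conversely, even without secrecy, achievable rates satisfy $\sum_{k\in S}R_k\le C(S,B)+N$ for all such $S$.*

Appendix E proves the theorem by applying a wiretap code to the footprints.

If $(R_k)$ obeys the converse bounds, then $\rho_k=[R_k-N]^+$ obeys the hypothesis. Taking $\eta=0$ and $\Delta=\log K\le N$ gives our main conclusion.

**Corollary 1.** *Consider a reciprocal network. If $(R_k)$ is achievable without secrecy, then $([R_k-4N\log K-48N]^+)$ is achievable against all single-antenna eavesdroppers simultaneously. For a single source $A$, (1) holds with $C=C(A,B)$.*

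In particular, exact knowledge of Eve's channel is worth at most the same gap. Since $c$ is submodular, $C(A,B)$ can be computed in polynomial time [17].

## V. Extension: Two-Way Secrecy Capacity

Now let Alice ($A$) and Bob exchange messages of rates $R_A$ and $R_B$, kept jointly secret. In any reciprocal network, time sharing achieves all pairs whose sum is at most the lower bound in (1). For a converse, we use the following form of a standard secret-key argument [18], [6].

**Lemma 2.** *Let $A\in\Omega$ and $B\notin\Omega$. Suppose that at each time Eve's antennas split as $z=(z_1,z_2)$, where $z_1$ hears only $\Omega$ and $z_2$ hears only $\Omega^c$. Either part may be empty. Put $y'=H_\Omega x_\Omega+w_{\Omega^c}$ and $y''=H_{\Omega^c}x_{\Omega^c}+w_\Omega$. Then reliable and secure codes satisfy*

$$n(R_A+R_B)\le\sum_{t=1}^n\Big[\mathsf I\big(x_\Omega(t);y'(t)\mid z_1(t)\big)+\mathsf I\big(x_{\Omega^c}(t);y''(t)\mid z_2(t)\big)\Big]+o(n).$$

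The proof is in Appendix F. We apply the lemma to the network of [1], which has two single-antenna users, a multi-antenna relay and no direct link:

$$y_R=h_{AR}x_A+h_{BR}x_B+w_R,\qquad y_i=h_{Ri}^Hx_R+w_i,\quad i\in\{A,B\}.$$

The noise variances and the total power of each node are normalized to one. If the relay nulls its self-interference as in [1], then $h_{Ri}$ is the channel restricted to that null space. Reciprocity is not assumed. Let

$$\mu=\min\{\|h_{AR}\|^2,\|h_{BR}\|^2,\|h_{RA}\|^2,\|h_{RB}\|^2\},\qquad C_0=\log(1+\mu).$$

**Theorem 2.** *Against the class of all single-antenna eavesdroppers, every achievable pair satisfies $R_A+R_B\le C_0$. Every nonnegative pair with $R_A+R_B\le C_0-10$ is achievable.*

In this network, power control can equalize all four links, which permits a simpler scheme and a smaller constant. Appendix G uses rank-one AF beamforming, weak AN at the users, and key generation followed by encryption as in [7]. The theorem concerns an unknown eavesdropper channel. For a particular known channel, as in [1], the sum rate may exceed $C_0$.

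## VI. Examples

Let $v$ be a scalar input, $h$ a vector and $\beta\ne0$. Subtracting $h/\beta$ times the conditioning variable gives

$$\mathsf I(v;hv+w\mid\beta v+w_E)\le\mathsf h(w-hw_E/\beta)-\mathsf h(w)=\log(1+\|h\|^2/|\beta|^2). \tag{4}$$

Consider two single-antenna nodes with forward gain $h$, so that $C=\log(1+|h|^2)$. Lemma 2 and (4) give the following bounds.

*1) The term $\eta$ is necessary.* Let the reverse gain be $h'$ with $|h'|\le|h|$. Take $z=\beta x_A+w_E$ and let $\beta\to\infty$. Then $R_A\le\log(1+|h'|^2)=C-\eta$.

*2) The term $\Delta$ is necessary.* Let the link be reciprocal and let $G=\mathrm{Diag}(h,g)$ with $1\le|g|\le|h|$. Then $\Delta(G)=\log(1+|g|^2)$, and

$$R_A\le1+\log(1+|h/g|^2)\le C-\Delta(G)+3.$$

*3) Simultaneous transmission is necessary.* Suppose that the nodes take turns according to a fixed schedule. Take $z=\beta(x_A+x_B)+w_E$ and let $\beta\to\infty$. In each slot Eve hears one node, so the secrecy capacity is zero. With FD operation on a reciprocal link, it is within a constant of $C$.

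## VII. Conclusion

In a reciprocal FD Gaussian network with one destination, secrecy against a single-antenna eavesdropper costs a bounded number of bits. The bound is uniform over topologies and gains, and the code needs no information about the eavesdropper's channel.

The constant in Theorem 1 is large, and we have not given an efficient way to sample a seed with a prescribed footprint. Eavesdropper channels that change from symbol to symbol, and the two-way region of a general network, also remain open.

## Appendix

### A. Proof of Lemma 1

Fix $F$. For any integer array $(a,q)$, define

$$\sigma(a,q)=\big(a_k(t)-F_k(t)q_k({<}t)\bmod p\big)_{k,t},\qquad\Lambda(a,q)=\big(a(t)/p,\ q(t)-Ha(t)/p\big)_t .$$

Both maps are additive. The map $\sigma$ sends a run to its seeds, so $\sigma(\delta)=0$.

We claim that $\ell=\lfloor\Lambda(\delta)\rceil$ determines $\delta=(a^\delta,q^\delta)$. Suppose that $\delta$ is known before time $t$. Then $\sigma(\delta)=0$ gives $a^\delta(t)$ modulo $p$, and $\ell$ gives $\lfloor a^\delta(t)/p\rceil$. These determine $a^\delta(t)$. The other part of $\ell$ at time $t$ equals $q^\delta(t)+\lfloor-Ha^\delta(t)/p\rceil$, which determines $q^\delta(t)$.

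By (2) and (3), $\|\Lambda(\tau)-(0,e)\|_\infty\le\frac12$ and $\|\Lambda(\tau^k)\|_\infty\le\frac12$. The solo runs are independent given $F$, and each real coordinate of $e$ has variance at most one. Hence each coordinate of $\ell$ has standard deviation at most

$$1+\tfrac12+\tfrac12\sqrt K+\tfrac12=2+\tfrac12\sqrt K .$$

An integer random variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$. For $K\ge2$, this gives at most $\frac12\log(64K)$ bits for each of the $4NT$ coordinates. ∎

### B. Auxiliary Bounds

**Lemma 3.** *Let $M$ have $m$ columns and satisfy $\|M\|\le p$. Let $\xi\in\mathbb Z[i]^m$ be uniform modulo $p$, with $\|\xi\|_\infty<p$. Then, for every vector $v$,*

$$\mathbb E\exp\big(-\tfrac12\|M\xi/p+v\|^2\big)\le\frac{2^{5m}}{\det(I+MM^H)} .$$

*Proof.* Put $f(\zeta)=\exp(-\frac12\|M\zeta/p+v\|^2-\frac12\|\zeta/p\|^2)$ on $\mathbb C^m$. Consider the unit cube centered at a possible value of $\xi$. On it, $\|\zeta/p\|^2\le2m$, and the mean of $\|M\zeta/p+v\|^2$ is at most $\|M\xi/p+v\|^2+m/6$. By Jensen's inequality, the integral of $f$ over this cube is at least

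$$e^{-13m/12}\exp(-\tfrac12\|M\xi/p+v\|^2).$$

Each value of $\xi$ has probability at most $p^{-2m}$, and the cubes are disjoint. Completing the square gives $\int f\le p^{2m}(2\pi)^m/\det(I+M^HM)$. Finally, $2\pi e^{13/12}<32$. ∎

*Coupled runs.* Take two runs with the same $F$ and $e$. Let their seeds be independent and uniform on a set $S$ of nodes, and equal outside $S$. Bars denote differences between the runs. Define the *active set*

$$\Omega_t=S\cup\{k:\bar q_k({<}t)\ne0\},\qquad t=1,\dots,T+1.$$

These sets increase with $t$. There are at most $(T+1)^K$ possible chains, and each grows at most $K$ times.

Condition on $e$ and on all matrices and seeds before time $t$; we call this the past. By (3),

$$\|\bar q\|_\infty\le\sqrt{2N}\|H\|+1<p.$$

Thus a nonzero $\bar q_k({<}t)$ is nonzero modulo $p$. The vectors $\bar a_k(t)$, $k\in\Omega_t$, are therefore independent and uniform modulo $p$. For $k\in S$ this comes from the seeds, and for the other active nodes it comes from $F_k(t)$. Inactive nodes have $\bar a_k(t)=0$.

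If $\Omega_{t+1}=\Omega_t=\Omega\neq\mathcal V$, then (3) forces $\|H_\Omega\bar a_\Omega(t)/p\|_\infty<1$. Let $\Omega$ have $m$ antennas. The indicator of this event is at most $e^{N-m}\exp(-\frac12\|H_\Omega\bar a_\Omega(t)/p\|^2)$. Lemma 3 gives

$$\Pr[\Omega_{t+1}=\Omega_t\mid\text{past}]\le2^{-[c(\Omega_t)-5N]^+}. \tag{5}$$

**Lemma 4.** *For $j\ne B$, we have $\mathsf H(u_j\mid F)\le T\,(C(j,B)+5N)$.*

*Proof.* Let $\Omega$ attain $C(j,B)$, and let $\Omega^c$ have $r$ antennas. In the solo run of $j$, the vector $a^j_{\Omega^c}(t)$ is a function of $F$ and $q^j_{\Omega^c}({<}t)$. Add an independent vector, uniform on the centered unit cube, to $q^j_{\Omega^c}(t)$ and subtract the known contribution of $a^j_{\Omega^c}(t)$. This yields

$$\mathsf H\big(q^j_{\Omega^c}(t)\mid q^j_{\Omega^c}({<}t),F\big)\le\mathsf h\big([H_\Omega\ \ I]\,\zeta\big)$$

for a random $\zeta\in\mathbb C^N$ with $\|\zeta\|_\infty\le1$.

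Write $[H_\Omega\ \ I]=(I+H_\Omega H_\Omega^H)^{1/2}U$, where $U$ has orthonormal rows. Since $\|U\zeta\|^2\le2N$, the right side is at most

$$c(\Omega)+r\log(2\pi eN/r)\le c(\Omega)+N\log(2\pi e)\le c(\Omega)+5N .$$

Sum over $t$ and note that $u_j$ is part of $q^j_{\Omega^c}$. ∎

### C. Proof of Proposition 1

Given $F$, the seed $s_B$ is independent of $u$. The mutual information in question therefore equals

$$\mathsf H(q_B\mid u_{S'},s_B,F)-\mathsf H(q_B\mid u,s_B,F).$$

Since $q_B=\sum_{k\ne B}u_k+q_B^B+q_B^\delta$, the second term is at most $\mathsf H(\delta\mid F)$.

The first term is at least $\mathsf H(q_B\mid s_{\mathcal V\setminus S},e,F)$. By Jensen's inequality, this is at least $-\log\Pr[\bar q_B=0]$ for two runs coupled as in Appendix B. If $\bar q_B=0$, then every $\Omega_t$ contains $S$ and omits $B$. Summing over chains and using (5), we get

$$\Pr[\bar q_B=0]\le(T+1)^K\,2^{-(T-K)[C(S,B)-5N]^+}.$$

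By Lemma 1, the mutual information is at least $T(C(S,B)-2N\log K-17N)-o(T)$. ∎

### D. Proof of Proposition 2

*Step 1: Whitening.* Replacing $G$ by $(G^HG)^{1/2}$ gives an equivalent channel with the same $\Delta(G)$. We may thus assume that $G$ is $N\times N$. Let $\Sigma=I+GG^H/p^2$ and $M=\Sigma^{-1/2}G$. After multiplication by $\Sigma^{-1/2}$, Eve observes

$$z(t)=Ma(t)/p+\nu(t),\qquad\|M\|\le p. \tag{6}$$

The noise $\nu(t)\sim\mathcal{CN}(0,I)$ is white and independent of $(F,s)$, although it is correlated with $e(t)$.

Let $j$ attain the minimum in $\Delta(G)$, and put $J=\log\det(I+M_jM_j^H)$. Let $G_{-j}$ consist of the other blocks of $G$. Since $\Sigma\succeq I$,

$$\log\det(I+MM^H)-J=\log\det\big(I+G_{-j}^H(\Sigma+G_jG_j^H)^{-1}G_{-j}\big)\le\Delta(G).$$

The vector $a(t)$ is uniform on its box and independent of $\nu(t)$. Hence $z(t)$ has covariance at most $I+MM^H$, and

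$$\mathsf h(z\mid F)\le T\big(N\log\pi e+J+\Delta(G)\big). \tag{7}$$

*Step 2: Reduction to two solo runs.* Assume first that $j\ne B$. Define

$$z'(t)=M\big(a^j(t)+a^B(t)\big)/p+\nu(t).$$

Let $s_O$ collect the seeds of all nodes other than $j$ and $B$. The difference $z-z'$ is a function of $(s_O,\delta,F)$. Also, $s_O$ is independent of $(z',u_j)$ given $F$. Therefore

$$\mathsf h(z\mid u,F)\ge\mathsf h(z'\mid u_j,s_O,\delta,F)\ge\mathsf h(z'\mid u_j,F)-\mathsf H(\delta\mid F). \tag{8}$$

Take an independent copy of $(s_j,s_B)$, with the same $F$. This produces a coupled pair of solo runs of $j$, with active sets $\Omega_t\ni j$. It also produces a coupled pair of solo runs of $B$, with active sets $\Gamma_t\ni B$. Put

$$X_t=\exp\Big(-\tfrac12\big\|M\big(\bar a^j(t)+\bar a^B(t)\big)/p\big\|^2\Big).$$

Let $f$ be the joint density of $(z',u_j)$ given $F$. We have $-\mathbb E\log f\ge-\log\mathbb Ef$. The difference of two independent copies of $\nu(t)$ has density $(2\pi)^{-N}e^{-\|v\|^2/2}$. It follows that

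$$\mathsf h(z'\mid u_j,F)+\mathsf H(u_j\mid F)\ge NT\log2\pi-\log\mathbb E\Big[\mathbf 1\{B\notin\Omega_{T+1}\}\prod_{t=1}^TX_t\Big]. \tag{9}$$

*Step 3: One time step.* Let $\lambda=\min\{C(j,B),C(B,j)\}$. Condition on the past of all four runs, and suppose that $B\notin\Omega_t$.

Because the seeds of node $j$ are uniform, its two transmitted vectors in the $j$-pair are independent and uniform. They are also independent of all matrices $F_k(t)$ and of Bob's seeds. We use these two vectors as variables in place of the two seeds $s_j(t)$. With this choice, the $j$-pair at time $t$ does not depend on $F_j(t)$. The $B$-pair at time $t$ does not depend on the two new variables.

*Case 1: $j\notin\Gamma_t$.* Average $X_t$ over the two new variables, keeping everything else fixed. Only $\bar a^j_j(t)$ varies, and it is uniform modulo $p$. By Lemma 3, the average is at most $2^{5N-J}$. The event $\Gamma_{t+1}=\Gamma_t$ does not involve these variables. Its probability is at most $2^{-[\lambda-5N]^+}$ by (5), since $c(\Gamma_t)\ge C(B,j)$.

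*Case 2: $j\in\Gamma_t$.* Average $X_t$ over $F_j(t)$, keeping everything else fixed. Only $\bar a^B_j(t)\equiv F_j(t)\bar q^B_j({<}t)$ varies, and it is uniform modulo $p$. The average is again at most $2^{5N-J}$. The event $\Omega_{t+1}=\Omega_t$ does not involve $F_j(t)$. Its probability is at most $2^{-[\lambda-5N]^+}$ by (5), since $c(\Omega_t)\ge C(j,B)$.

In both cases,

$$\mathbb E[X_t\mid\text{past}]\le2^{5N-J},$$

$$\mathbb E\big[X_t\mathbf 1\{\Omega_{t+1}=\Omega_t,\ \Gamma_{t+1}=\Gamma_t\}\mid\text{past}\big]\le2^{5N-J-[\lambda-5N]^+}.$$

*Step 4: Summation.* Fix a pair of chains with $B\notin\Omega_{T+1}$. At $T-2K$ or more times, neither chain grows. Apply the two bounds successively from $t=T$ down to $t=1$, and then sum over pairs of chains. The expectation in (9) is at most

$$(T+1)^{2K}\,2^{T(5N-J)-(T-2K)[\lambda-5N]^+}.$$

Lemma 4 and the inequality $C(j,B)-\lambda\le\eta$ now give

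$$\mathsf h(z'\mid u_j,F)\ge T\big(N\log2\pi+J-\eta-15N\big)-o(T), \tag{10}$$

where the $o(T)$ term does not depend on $G$.

If $j=B$, let $z'=Ma^B/p+\nu$, let $u_j$ be constant, and use only the $B$-pair. Then (8) holds, and (9) holds without the indicator. Averaging over Bob's seeds gives $\mathbb E[X_t\mid\text{past}]\le2^{5N-J}$, so (10) holds as well.

Combining (7), (8), (10) and Lemma 1 yields

$$\tfrac1T\mathsf I(u;z\mid F)\le\Delta(G)+\eta+2N\log K+\big(27+\log\tfrac e2\big)N+o(1).$$

Since $\log(e/2)<0.45$, the proposition follows. ∎

### E. Proof of Theorem 1

*Converse.* Let $\Omega\supseteq S$ omit $B$ and have $r$ antennas. The cut-set bound [19] gives

$$\sum_{k\in S}R_k\le\log\det(I+H_\Omega QH_\Omega^H)$$

for some $Q\succeq0$ with $\operatorname{tr}Q\le r$. Replacing $Q$ by $I+Q$ bounds this determinant by $\det(I+Q)\det(I+H_\Omega^HH_\Omega)$. Finally, $\det(I+Q)\le2^r\le 2^N$.

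*Code construction.* Fix $T$ so that both propositions hold, and set

$$R'=\Delta+\eta+2N\log K+28N.$$

Use $m$ frames with independently drawn matrices $F$. Call node $k$ a sender if $R_k>0$. Give each sender $2^{mT(R_k+R')}$ footprint sequences, indexed by its message and a private uniform index of rate $R'$. Give every other node $k\ne B$ one sequence. All entries are drawn independently from the law of $u_k$ given the corresponding $F$. The seeds are chosen as in Section III-A. The matrices and sequences form the public code.

*Reliability.* The frames form a memoryless multiple-access channel with output $(q_B,s_B)$. The matrices and the footprints of the non-senders act as a time-sharing variable. For each nonempty set $S$ of senders,

$$\sum_{k\in S}(R_k+R')\le C(S,B)-2N\log K-18N.$$

By Proposition 1 and the multiple-access coding theorem [19], the error probability averaged over codes tends to zero.

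*Secrecy for one channel.* We use the soft-covering bound of [20]. For $L$ independent codewords and a channel with information density $\imath$, the expected TV between the induced output law and its mean is at most

$$\Pr[\imath>b]+\tfrac12\sqrt{2^b/L}\qquad\text{for every }b.$$

Fix the messages. One sender at a time, replace its codeword by a fresh sequence from the generating distribution. In the step for sender $k$, condition on the matrices and on all other footprint sequences.

Averaged over codes, the information density is then a sum of $m$ i.i.d. terms. By Proposition 2, each has mean

$$\mathsf I\big(u_k;z\mid(u_l)_{l\ne k},F\big)\le\mathsf I(u;z\mid F)\le T(R'-N/2).$$

Each term $\imath_1$ satisfies $\imath_1\le2NT\log p$, because every possible footprint has probability at least $p^{-2NT}$. It also satisfies $\mathbb E2^{-\imath_1}\le1$. Chernoff's bound therefore applies uniformly in $G$.

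Take $b=mT(R'-N/4)$. Let $\theta_M$ be the TV, averaged over messages, between Eve's law and the law after all replacements. Here $M$ is as in (6). The latter law does not depend on the messages. We obtain $\mathbb E\theta_M\le2Ke^{-\kappa m}$, with $\kappa>0$ independent of $M$.

*Secrecy for all channels.* We discretize the class, as in [21]. Condition on $F$, $s$ and $e$, which fix $a$. Put $P=I+HH^H/p^2$. The vectors $z(t)$ in (6) are then independent and Gaussian, with means and covariance

$$Ma(t)/p+MH^HP^{-1}e(t)/p^2,\qquad I-MH^HP^{-1}HM^H/p^4\succeq\tfrac34I .$$

Apply Pinsker's inequality and average over $e$. Changing $M$ to $M'$ changes the law of one frame by $O(\|M-M'\|)$ in TV, uniformly in $F$ and $s$.

The admissible matrices lie in the ball $\|M\|\le p$. They therefore contain an $m^{-3}$-net of size polynomial in $m$. By Markov's inequality, some code has vanishing error probability and $\theta_M\le m^{-2}$ throughout the net. For this code, $\sup_M\theta_M=O(m^{-2})$.

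Let $W$ be the message tuple and $\mathcal W$ its alphabet. The law of $(W,z)$ is within $2\theta_M$ of the product of its marginals. Continuity of entropy gives

$$\mathsf I(W;z)\le2\theta_M\log|\mathcal W|+h_2(2\theta_M),$$

where $h_2$ is the binary entropy function. Since $\log|\mathcal W|=O(m)$, this tends to zero uniformly. ∎

### F. Proof of Lemma 2

Let $V_t$ consist of the message and private randomness in $\Omega$, together with $y''(1),\dots,y''(t)$. Define $V'_t$ for $\Omega^c$ in the same way, using $y'$. Each determines all observations on its side up to time $t$, and the next input on that side. Put $D_t=\mathsf I(V_t;V'_t\mid z({\le}t))$, so that $D_0=0$.

At time $t$, first reveal $(y'(t),z_1(t))$. Write $V=V_{t-1}$, $V'=V'_{t-1}$ and $Z=z({<}t)$. Then

$$\begin{aligned}\mathsf I(V;V',y'\mid Z,z_1)&\le\mathsf I(V,z_1;V'\mid Z)+\mathsf h(y'\mid z_1)-\mathsf h(w_{\Omega^c})\\&=D_{t-1}+\mathsf I(x_\Omega;y'\mid z_1).\end{aligned}$$

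The equality holds because $z_1$ depends only on $V$ and fresh noise. Revealing $(y''(t),z_2(t))$ next adds at most $\mathsf I(x_{\Omega^c};y''\mid z_2)$, by the same argument.

Both $V_n$ and $V'_n$ determine $W=(W_A,W_B)$ with vanishing error probability. Secrecy and Fano's inequality give

$$n(R_A+R_B)\le\mathsf H(W\mid z({\le}n))+o(n)\le D_n+o(n).\qquad∎$$

### G. Proof of Theorem 2

*Converse.* Apply Lemma 2 with $\Omega=\{A\}$. Take $z=\beta x_A+w_E$, use (4), and let $\beta\to\infty$. This gives $R_A+R_B\le\log(1+\|h_{RA}\|^2)$. Taking $z=\beta h_{RA}^Hx_R+w_E$ gives $R_A+R_B\le\log(1+\|h_{AR}\|^2)$. The cut $\Omega^c=\{B\}$ gives the other two bounds.

*Reduction to a scalar network.* Assume that $C_0>10$. For any two unit vectors, their phase-aligned normalized sum has squared inner product at least $1/2$ with each. The relay uses such vectors for reception and transmission. The users reduce their powers, rotate their phases and add receiver noise as needed. All four links then become scalar links of gain $\sqrt{\mu/2}$.

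Let $x=(x_A,x_B,x_R)\in\mathbb C^3$ be the normalized inputs. Every single-antenna Eve sees a degraded version of $z(t)=g^Tx(t)$ for some unit vector $g$. It suffices to protect against these observations.

*One block.* Put $\alpha=1/(1+\mu)$. For $t=1,\dots,n$, let

$$x_i(t)=\sqrt{1-\alpha}\,c_i(t)+\sqrt\alpha\,d_i(t)\quad(i=A,B),\qquad x_R(t)=\sqrt\alpha\,y_R(t-1).$$

The variables $d_i(t)$ and $y_R(0)$ are private and $\mathcal{CN}(0,1)$. Each codeword $c_i$ has energy at most $n$ and ends in zero. After changing the sign of one codebook if necessary, $\mathbb E\|c_A+c_B\|^2\le2n$. The relay then meets its power constraint.

After subtracting its own signal, each user sees a Gaussian channel. The signal power is $\mu^3/(4(1+\mu)^2)\ge(\mu-2)/4$, and the noise variance is at most $7/4$. The capacity is thus at least $\log((\mu+5)/7)>C_0-3$. The users can therefore exchange uniform indices of $n(C_0-3)$ bits each, with exponentially small error probability. Let $U$ be the pair of indices.

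*Key extraction.* Given $U$, the vector $z$ is Gaussian. Each $z(t)$ contains fresh noise of variance $\alpha$, so the conditional density satisfies $f(z\mid U)\le(\pi\alpha)^{-n}$.

Also, $\mathbb E[\sum_t\|x(t)\|^2\mid U]\le4n$. Hence $\|z\|^2\le5n$ except with exponentially small probability. This ball has volume at most $(5\pi e)^n$, so

$$\int_{\|z\|^2\le5n}\max_{v}\Pr[U=v]f(z\mid v)\,dz\le2^{-n(C_0-6-\log5e)} .$$

We use the leftover hash lemma [22]. If this integral is $\epsilon$, then a random universal hash of $U$ to $l$ bits is, on average, within $\frac12\sqrt{2^l\epsilon}+\Pr[\|z\|^2>5n]$ in TV of being uniform and independent of $z$. Since $6+\log5e<9.8$, this is exponentially small for $l=n(C_0-9.8)$.

Given $U$, the noise in $x$ is $\sqrt\alpha$ times a block triangular transformation of white noise. The diagonal blocks are identities, and the off-diagonal block has norm at most one. Thus $z$ has covariance at least $\alpha I/4$. By Pinsker's inequality, its conditional law is Lipschitz in $g$, with a constant polynomial in $n$. The net argument of Appendix E then gives one hash function with TV at most $n^{-2}$ for all $g$.

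*Chaining.* Use $L$ blocks, starting with random indices. In each later block, the users split the previous key, use the parts as one-time pads, and fill their indices with private random bits. Any split fits, because $C_0-9.8<C_0-3$.

Up to an exponentially small change in TV, we may assume that both users hold the true keys. The indices are then uniform and independent across blocks. Replace the first key by an independent uniform string. This costs at most $n^{-2}$ in TV and makes the messages of the second block independent of Eve's observations and of all later messages. Repeat with the following keys in order.

The total TV is $O(Ln^{-2})$, so the leakage vanishes as in Appendix E. The sum rate is $(1-1/L)(C_0-9.8)$, which exceeds $C_0-10$ for a large fixed $L$. ∎

## References

[1] Q. Li, W.-K. Ma, and D. Han, "Sum secrecy rate maximization for full-duplex two-way relay networks using Alamouti-based rank-two beamforming," arXiv:1608.07767, 2016.

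[2] S. Goel and R. Negi, "Guaranteeing secrecy using artificial noise," *IEEE Trans. Wireless Commun.*, 2008.

[3] E. Tekin and A. Yener, "The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming," *IEEE Trans. Inf. Theory*, 2008.

[4] G. Zheng, I. Krikidis, J. Li, A. P. Petropulu, and B. Ottersten, "Improving physical layer secrecy using full-duplex jamming receivers," *IEEE Trans. Signal Process.*, 2013.

[5] L. Lai, H. El Gamal, and H. V. Poor, "The wiretap channel with feedback: Encryption over the channel," *IEEE Trans. Inf. Theory*, 2008.

[6] X. He and A. Yener, "The role of feedback in two-way secure communications," arXiv:0911.4432, 2009.

[7] X. He and A. Yener, "Gaussian two-way wiretap channel with an arbitrarily varying eavesdropper," *IEEE GLOBECOM Workshops*, 2011.

[8] J. Xie and S. Ulukus, "Secure degrees of freedom of one-hop wireless networks," *IEEE Trans. Inf. Theory*, 2014.

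[9] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[10] S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

[11] A. Muralidhar and P. R. Kumar, "Near-optimal quantization and linear network coding for relay networks," arXiv:1203.2316, 2012.

[12] E. Perron, S. Diggavi, and E. Telatar, "On cooperative wireless network secrecy," *IEEE INFOCOM*, 2009.

[13] E. Perron, S. Diggavi, and E. Telatar, "On noise insertion strategies for wireless network secrecy," *Information Theory and Applications Workshop*, 2009.

[14] T. Agrawal and S. Agnihotri, "Secure analog network coding in layered networks," arXiv:1607.04525, 2016.

[15] W. Huang, T. Ho, M. Langberg, and J. Kliewer, "On secure network coding with uniform wiretap sets," arXiv:1208.4390, 2012.

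[16] K. Jain, "Security based on network topology against the wiretapping attack," *IEEE Wireless Commun.*, 2004.

[17] F. Parvaresh and R. Etkin, "Efficient capacity computation and power optimization for relay networks," *IEEE Trans. Inf. Theory*, 2014.

[18] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, 1993.

[19] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[20] P. Cuff, "Distributed channel synthesis," *IEEE Trans. Inf. Theory*, 2013.

[21] X. He and A. Yener, "MIMO wiretap channels with arbitrarily varying eavesdropper channel states," arXiv:1007.4801, 2010.

[22] Y. Dodis, R. Ostrovsky, L. Reyzin, and A. Smith, "Fuzzy extractors: How to generate strong keys from biometrics and other noisy data," *SIAM J. Comput.*, 2008.
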